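# Regular and Anomalous Corner Layers for the Navier–Stokes Equations in a Quarter Plane with Navier Slip Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small viscosity limit of planar Navier–Stokes flow with Navier slip in a quarter plane, for all times and for every value $\kappa$ of the initial vorticity at the corner. For short times, and for vorticity vanishing near the corner, Guo and Wang obtained an expansion with a corner layer of width $\sqrt\epsilon$ and an $L^2$ error $O(\epsilon^{5/4})$. We show that, for smooth compactly supported vorticity, such an expansion holds if and only if $\kappa=0$. It then holds on every finite time interval, and the exponent $5/4$ is optimal. If $\kappa\ne0$, the corner layer has the much larger width
$$\ell=\big(\epsilon/\log(1/\epsilon)\big)^{1/(4-2e^{-2|\kappa|t/\pi})}.$$
We compute its profile, justify the resulting expansion in $L^\infty$, and prove that the $L^2$ distance to the Euler flow is comparable to $\epsilon^{3/4}+\ell^2$.

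## 1. Introduction

Let $Q=\{x>0,\ y>0\}$ and $\alpha\in\mathbb R$. We are concerned with the limit $\epsilon\to0$ in
$$
\begin{cases}
\partial_tu^\epsilon+u^\epsilon\cdot\nabla u^\epsilon+\nabla p^\epsilon=\epsilon\Delta u^\epsilon,\quad \operatorname{div}u^\epsilon=0&\text{in }Q,\\
u^\epsilon\cdot n=0,\quad (D(u^\epsilon)n+\alpha u^\epsilon)_\tau=0&\text{on }\partial Q,
\end{cases}\tag{1.1}
$$
where $D(u)$ is the symmetric gradient. Let $\mathcal V$ be the space of divergence-free $H^1$ fields tangent to $\partial Q$, and let $\mathcal H$ be its closure in $L^2$. For data in $\mathcal H$ there is a unique global Leray solution $u^\epsilon\in C_t\mathcal H\cap L^2_t\mathcal V$. It satisfies $\mathcal R[u^\epsilon]=0$, where
$$
\mathcal R[u](\phi)=\langle\partial_tu,\phi\rangle+\int_Q(u\cdot\nabla u)\cdot\phi+\epsilon\int_Q\nabla u:\nabla\phi+2\alpha\epsilon\int_{\partial Q}u\cdot\phi,\qquad\phi\in\mathcal V.
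$$
We write $u^0$ for the Euler flow with datum $u_0$, and $\omega=\partial_xu_2-\partial_yu_1$ for vorticities.

In smooth domains this limit is well understood. Clopeau, Mikelić and Robert [3] proved convergence through a uniform vorticity bound, and Masmoudi and Rousset [11] proved uniform conormal estimates. Iftimie and Sueur [8] constructed a boundary layer of width and amplitude $\sqrt\epsilon$, which gives the rate $\epsilon^{3/4}$ in $L^2$; see also Gie and Kelliher [4].

In the quarter plane, Guo and Wang [6] obtained the expansion
$$
u^\epsilon=u^0+\sqrt\epsilon\Big(b_1\big(t,x,\tfrac y{\sqrt\epsilon}\big),\,b_2\big(t,y,\tfrac x{\sqrt\epsilon}\big)\Big)+\sqrt\epsilon\,u^C\big(t,\tfrac x{\sqrt\epsilon},\tfrac y{\sqrt\epsilon}\big)+\epsilon u^E+\mathbf r^\epsilon,\tag{1.2}
$$
with $\mathbf r^\epsilon=O(\epsilon^{5/4})$ in $L^\infty_tL^2$ and $O(\epsilon^{3/4})$ in $L^2_tH^1$. Their theorem is local in time, and it assumes that $u_0\in H^4$ and that $\omega_0$ vanishes near the corner. Guo [5] has since proved global well-posedness of the Euler equations in $H^s(Q)$ for $2<s<4$. All these data satisfy $\omega_0(0)=0$.

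Our aim is to decide whether (1.2) holds for every smooth initial vorticity, and to find what replaces it when it does not.

We write $z=(x,y)$, $r=|z|$, $d=\min(x,y)$, $Z=(X,Y)$, $\langle Z\rangle=(1+|Z|^2)^{1/2}$ and $\delta=\sqrt\epsilon$. The norm of $L^2(Q)$ is $\|\cdot\|$, and $\mathcal K$ is the Biot–Savart operator of $Q$. We fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Constants may depend on the data, on $\alpha$ and on the final time, but not on $\epsilon$, which is always small.

**Theorem 1.** *Let $u_0\in\mathcal V\cap H^{7/2}(Q)$. Suppose that the initial profiles satisfy*
$$\langle Y\rangle^kb_{1,0}\in H^2_xH^2_Y,\quad \langle X\rangle^kb_{2,0}\in H^2_yH^2_X\quad(k\in\mathbb N),\qquad \langle Z\rangle^{3/2}u^C_0\in H^1(Q).$$
*Suppose also that $\int_0^\infty b_{1,0}\,dY=\int_0^\infty b_{2,0}\,dX=0$, that $\operatorname{div}u_0^C=0$, and that $u_0^C+(b_{1,0}(0,Y),b_{2,0}(0,X))$ is tangent to $\partial Q$.*

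*Then the profile problems (2.1)–(2.3) have global solutions. If $\|\mathbf r^\epsilon(0)\|=O(\epsilon^{5/4})$ in (1.2), then for every $T<\infty$*
$$
\|\mathbf r^\epsilon\|_{L^\infty(0,T;L^2)}\le C\epsilon^{5/4},\qquad \|\mathbf r^\epsilon\|_{L^2(0,T;H^1)}\le C\epsilon^{3/4}.\tag{1.3}
$$
*Unless $b_1=b_2=0$ on $[0,T]$, both norms have lower bounds of the same order.*

This covers the data of [6], as well as the data $u^\epsilon(0)=u_0$. Our main result treats the remaining case.

**Theorem 2.** *Let $\omega_0\in C^2_c(\overline Q)$ with $\kappa=\omega_0(0)<0$, and let $u^\epsilon(0)=u_0=\mathcal K[\omega_0]$. Fix $t>0$ and set*
$$
c=\frac{2|\kappa|}\pi,\qquad\beta=\beta(t)=e^{-ct},\qquad L=\log\frac1\epsilon,\qquad \ell=\Big(\frac\epsilon L\Big)^{\frac1{4-2\beta}}.
$$
*Let $\nu=\nu(t)>0$ be given by (2.7), and put*
$$\Omega(Z)=|\kappa|\operatorname{erfc}(\nu X^{1-\beta}Y),\qquad u^A=\mathcal K[\Omega].$$
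*Then $u^A$ is bounded and nonzero, and the following hold as $\epsilon\to0$.*

1. *$\omega^\epsilon(t,\ell Z)\to\kappa\operatorname{erf}(\nu X^{1-\beta}Y)$ in $L^2$ on bounded subsets of $Q$.*
2. *$u^\epsilon(t,z)=u^0(t,z)+\ell\,u^A(z/\ell)+o(\ell)$ uniformly in $z\in Q$.*
3. *$\|u^\epsilon(t)-u^0(t)\|\asymp\epsilon^{3/4}+\ell^2$.*

*The case $\kappa>0$ follows by reflection in the diagonal.*

**Corollary 3.** *Let $\omega_0\in C_c^\infty(\overline Q)$, $u^\epsilon(0)=\mathcal K[\omega_0]$ and $t>0$. If $\omega_0(0)=0$, then (1.2) holds with the bounds (1.3). If $\omega_0(0)\ne0$, then $\|\mathbf r^\epsilon(t)\|\ge\ell^2/C\gg\epsilon$ for every choice of $\epsilon$-independent profiles $b_1\in L^\infty_xL^2_Y$, $b_2\in L^\infty_yL^2_X$ and $u^C,u^E\in L^2$.*

**Remark 1.** The upper bounds (1.3) are what one expects from [5] and [6, Remark 2]. We give a separate proof, which needs only algebraic decay of $u^C$. The lower bounds apply whenever $u^0$ violates the Navier condition at some time in $[0,T]$.

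**Remark 2.** For $\kappa\neq0$ the usual $L^\infty$ rate $\epsilon^{1/2}$ fails at every positive time. The usual $L^2$ rate $\epsilon^{3/4}$ holds exactly up to the time $\frac{\pi}{2|\kappa|}\log\frac32$. The profile $u^A$ does not depend on $\alpha$.

**Remark 3.** For $\kappa\ne0$ the Euler velocity is only log-Lipschitz, with the singularity studied by Bahouri and Chemin [1]. For bounded vorticity without boundaries, upper bounds with time-dependent exponents are due to Chemin [2]. The quantity $\epsilon/L$ appears in an upper bound of Seis [12]. Jeong and Yoneda [9] used odd-symmetric vortices to study enstrophy dissipation, and Harper [7] gave a formal treatment of steady vorticity layers reaching a stagnation point. Our estimates of $u_1/x$ and $u_2/y$ are in the spirit of Kiselev–Šverák [10] and Zlatoš [14].

Section 2 introduces the profiles, and Sections 3 and 4 estimate them. Theorem 1 is proved in Section 5. Theorem 2 and Corollary 3 are proved in Section 6. The Appendix contains the elliptic estimates.

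## 2. Formal asymptotic analysis

**(1) Profiles for $\kappa=0$.** We recall the problems derived in [6]. Let $U=u_1^0|_{y=0}$ and $g=(2\alpha u_1^0-\partial_yu_1^0)|_{y=0}$. The edge layer solves
$$
\partial_tb_1+U\partial_xb_1+U_xb_1-YU_x\partial_Yb_1=\partial_Y^2b_1,\qquad\partial_Yb_1|_{Y=0}=g.\tag{2.1}
$$
Put $B_1=\int_Y^\infty b_1\,dY'$ and $m_1=B_1|_{Y=0}$. Define $b_2,B_2,m_2$ by exchanging the two coordinates.

A bar denotes evaluation at tangential variable $0$. Set $\bar b=(\bar b_1(t,Y),\bar b_2(t,X))$, $A=\nabla u^0(t,0)$ and $\mathcal N(v,w)=v\cdot\nabla w+w\cdot\nabla v$. The matrix $A$ is diagonal. The corner layer is divergence-free and solves
$$
\begin{cases}
\partial_tu^C+\mathcal N(AZ,u^C)+(\bar b+u^C)\cdot\nabla(\bar b+u^C)+\nabla p^C=\Delta u^C,\\
(\bar b+u^C)\cdot n=0\text{ on }\partial Q,\qquad\partial_Yu_1^C|_{Y=0}=\partial_Xu_2^C|_{X=0}=0,
\end{cases}\tag{2.2}
$$
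in the weak sense, with test fields in $\mathcal V$. The outer correction is divergence-free and solves
$$
\begin{cases}
\partial_tu^E+\mathcal N(u^0,u^E)+\nabla p^E=\Delta u^0,\qquad u^E(0)=0,\\
u_1^E|_{x=0}=-\partial_ym_2,\qquad u_2^E|_{y=0}=-\partial_xm_1.
\end{cases}\tag{2.3}
$$

**(2) The profile for $\kappa<0$.** Lemma 3.1 will show that, near the corner and along $y=0$, the Euler flow is close to $(U_*,-y\partial_xU_*)$, where
$$U_*(t,x)=-x\big(c\log(1/x)+a(t)\big)$$
and $a$ is bounded. The fluid slows down as it approaches the corner, so the edge layer thickens.

Put $a_1(t)=\int_0^t\beta(s)a(s)\,ds$. The label $\xi(t,x)=e^{a_1(t)}x^{\beta(t)}$ is constant along trajectories of $U_*$. The trajectory through $(t,x)$ therefore has the position $x_s=e^{(a_1(t)-a_1(s))/\beta(s)}x^{\beta(t-s)}$ at time $s$. Define
$$
\sigma(t,x)^2=\epsilon\int_0^t\Big(\frac{\partial x_s}{\partial x}\Big)^2ds,\qquad\Theta=\operatorname{erfc}\frac y{2\sigma}.\tag{2.4}
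$$
Then $|x\sigma_x|+|x^2\sigma_{xx}|\le C\sigma$ and $(\partial_t+U_*\partial_x+2\partial_xU_*)\sigma^2=\epsilon$. Consequently
$$
\partial_t\Theta+U_*\Theta_x-y(\partial_xU_*)\Theta_y=\epsilon\Theta_{yy},\qquad\Theta|_{y=0}=1,\qquad\Theta|_{t=0}=0.\tag{2.5}
$$
For fixed $t>0$, Laplace's method at $s=0$ gives
$$
\frac{\sigma(t,x)^2}\epsilon\sim\frac{\beta e^{2a_1(t)}x^{2\beta-2}}{2c\log(1/x)}\qquad(x\to0).\tag{2.6}
$$
Thus the thickness $\sigma$ is comparable to $x$ when $x\asymp\ell$, and
$$
\Theta(t,\ell Z)\to\operatorname{erfc}(\nu X^{1-\beta}Y),\qquad\nu(t)=\frac{e^{-a_1(t)}}2\sqrt{\frac c{\beta(2-\beta)}}.\tag{2.7}
$$
This suggests that $\omega^\epsilon\approx\omega^0-\kappa\Theta$ near the incoming edge, which we prove in Section 6.

## 3. Estimates for the outer flows and the edge layers

### 3.1 The Euler flow

For $\kappa=0$ we use the case $s=7/2$ of [5, Theorem 1.1(ii) and Lemma 2.2]:

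- every $u_0\in\mathcal V\cap H^{7/2}(Q)$ generates a unique Euler solution in $C([0,\infty);\mathcal V\cap H^{7/2})$;
- a field in $\mathcal H$ belongs to $H^{7/2}$ if its vorticity lies in $H^{5/2}$ and vanishes at the corner.

For $\kappa<0$, $u^0$ denotes the restriction to $Q$ of the Yudovich solution [13] whose initial vorticity is the extension of $\omega_0$ that is odd in $x$ and in $y$. Set $\Lambda=c\log^+(1/r)$ and $\hat x=x/(1+x)$.

**Lemma 3.1.** *Under the hypotheses of Theorem 2, fix $T$. There are $\gamma\in(0,1)$ and a bounded function $a$ such that the following hold uniformly for $t\le T$. The vorticity $\omega^0$ has bounded support, is bounded in $C^\gamma(\overline Q)$, and equals $\kappa$ at the corner. Moreover,*
$$
\nabla u^0=\operatorname{diag}(-\Lambda,\Lambda)+O(1),\qquad \frac{u_1^0}x=-\Lambda+O(1),\qquad\frac{u_2^0}y=\Lambda+O(1),\tag{3.1}
$$
$$
\frac{|u_1^0-U_*|}x+\frac{|u_2^0+y\partial_xU_*|}y\le C\Big(r^\gamma+\frac yx\Big)\qquad(r\le1),\tag{3.2}
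$$
$$
|\nabla\omega^0|\le C\hat x^{\beta(t)-1},\qquad|\nabla^2\omega^0|\le C\hat x^{-2}.\tag{3.3}
$$

*Proof.* The Yudovich flow has bounded speed, is bi-Hölder, preserves $Q$ and fixes the origin. This gives the first assertions.

Identify $z$ with $x+iy$, and let $\vartheta=\arg z$. The function $\psi_*=\frac{y^2}2+\frac1\pi\operatorname{Im}(z^2\log z)$ vanishes on $\partial Q$ and satisfies $\Delta\psi_*=1$. With $\nabla^\perp=(-\partial_y,\partial_x)$,
$$
\kappa\nabla^\perp\psi_*=c\Big(-x\log\tfrac1r+\tfrac x2+y(\tfrac\pi2-\vartheta),\ \ y\log\tfrac1r-\tfrac y2-x\vartheta\Big).
$$
By Lemma A.2, the field $\tilde u=u^0-\kappa\nabla^\perp(\chi(r)\psi_*)\in\mathcal V$ is bounded in $C^{1,\gamma}$. Hence (3.1) and (3.2) hold with $a=-c/2-\partial_x\tilde u_1(t,0)$.

Let $D_t=\partial_t+u^0\cdot\nabla$. We have $D_t\log\hat x=-\Lambda+O(1)$ and $c\log(1/\hat x)\ge\Lambda$. Therefore
$$D_t\log\hat x^{\beta-1}=c\beta\log(1/\hat x)+(1-\beta)\Lambda+O(1)\ge\Lambda-C.$$
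Since $D_t|\nabla\omega^0|\le(\Lambda+C)|\nabla\omega^0|$, the first bound in (3.3) follows.

Fix $z$ and let $\mathcal B=Q\cap B(z,\hat x/2)$. Backward trajectories from $\mathcal B$ stay in $\{x'\ge\hat x/C\}$. There $|\nabla u^0|\le c\log(1/\hat x)+C$ and $[\nabla u^0]_\gamma\le C\hat x^{-\gamma}$. Gronwall's inequality for the Jacobian of the flow gives $[\nabla\omega^0]_{\gamma;\mathcal B}\le C\hat x^{-C}$. Interpolating with the first bound, we get $[\nabla\omega^0]_{\gamma';\mathcal B}\le C/\hat x$ for some small $\gamma'>0$.

The rescaled interior or flat-boundary Schauder estimate for $\tilde u$ on $\mathcal B$, together with the formula for $\psi_*$, now yields $|\nabla^2u^0|\le C/\hat x$. Differentiating the transport equation twice gives
$$D_t(\hat x^2|\nabla^2\omega^0|)\le C\hat x^2|\nabla^2\omega^0|+C,$$
which proves the second bound. ∎

### 3.2 The edge layers

From here to the end of Section 5 we assume the hypotheses of Theorem 1. In particular $u^0\in L^\infty_tW^{2,\infty}$, $U\in L^\infty_tH^3$, $g\in L^\infty_tH^2$, and $U(t,0)=g(t,0)=0$.

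**Proposition 3.2.** *Problem (2.1) has a solution such that, for all $k$,*
$$
\langle Y\rangle^kb_1\in L_t^\infty H^2_xL^2_Y\cap L^2_tH^2_xH^1_Y,\qquad\langle Y\rangle^k(|b_1|+|\partial_Yb_1|)\in L^\infty,\qquad\langle Y\rangle^k\partial_Y^2\bar b_1\in L^2_{t,Y}.
$$
*Moreover $\partial_t\partial_xB_1\in L^2_{t,x,Y}$, $m_1\in L^\infty_tH^2$, $\partial_tm_1\in L_t^\infty H^1$, and $\partial_Y\bar b_1=\bar B_1=0$ at $Y=0$. The same holds for $b_2$.*

*Proof.* Along each trajectory of $U$, (2.1) is a one-dimensional heat equation with a linear drift, so it is uniquely solvable. The derivative $\partial_Yb_1$ is annihilated by $\partial_t+U\partial_x-YU_x\partial_Y-\partial_Y^2$ and has boundary value $g$. Comparison with $Ce^{Ct}\langle Y\rangle^{-k}$ gives the pointwise bounds. At $x=0$ the boundary value is zero, and the weighted energy estimate bounds $\partial_Y^2\bar b_1$.

Next apply the weighted energy estimate to $\partial_x^jb_1$ for $j=0,1,2$ in turn. The Neumann datum $\partial_x^jg$ lies in $L^\infty_tL^2$. Apart from multiples of $U_x\partial_x^jb_1$, the commutators are multiples of
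$$\partial_x^{i+1}U\,\partial_x^{j-i}b_1\quad\text{and}\quad\partial_x^{i+1}U\,Y\partial_Y\partial_x^{j-i}b_1,\qquad1\le i\le j.$$
They lie in every weighted $L^2_{t,x,Y}$ space. For $i=1$ this follows from the preceding step, and for $i=2$ from the pointwise bounds.

Finally, integrating (2.1) in $Y$ gives
$$\partial_tB_1+U\partial_xB_1+2U_xB_1+YU_xb_1=-\partial_Yb_1.$$
At $Y=0$ this reads $\partial_tm_1+U\partial_xm_1+2U_xm_1=-g$, with zero initial value. The remaining assertions follow. ∎

### 3.3 The outer correction

**Proposition 3.3.** *Problem (2.3) has a solution $u^E\in L^\infty_tH^1$.*

*Proof.* Since $m_j(t,0)=0$, the field $u^\flat=\nabla^\perp(m_2(y)\chi(x)-m_1(x)\chi(y))$ has the required normal trace. It vanishes at $t=0$, and $u^\flat\in L^\infty_tH^1$, $\partial_tu^\flat\in L_t^\infty L^2$. The energy estimate for the linearized Euler equations gives a solution with $u^E-u^\flat\in L^\infty_t\mathcal H$.

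Its vorticity vanishes initially and satisfies $D_t\omega^E=\Delta\omega^0-u^E\cdot\nabla\omega^0\in L^\infty_tL^2$ in distributions. Integration along the $C^2$ flow of $u^0$ gives $\omega^E\in L^\infty_tL^2$. We conclude by reflection, as in (A.1). ∎

## 4. Global solvability of the corner layer problem

**Proposition 4.1.** *Problem (2.2) has a solution with $\langle Z\rangle^{1/2}u^C$ and $\langle Z\rangle^{3/2}\nabla u^C$ in $L^\infty(0,T;L^2)$ for every $T$.*

*Proof.* Put
$$P=\nabla^\perp\big[(1-\chi(X))\bar B_1(Y)-(1-\chi(Y))\bar B_2(X)\big],\qquad\omega_P=\operatorname{curl}P.$$
By Proposition 3.2, $P$ is Lipschitz and tangent to $\partial Q$, and $\omega_P=0$ on $\partial Q$. The field $P-\bar b$ and its gradient decay rapidly in $Z$. We seek $u^C=P-\bar b+V$ with $V\in\mathcal V$.

By (2.1) at the corner, (2.2) says that $\mathcal U=AZ+P+V$ solves the Navier–Stokes equations with unit viscosity and zero boundary vorticity. For $\varpi=\operatorname{curl}V$ this reads
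$$
\partial_t\varpi+\mathcal U\cdot\nabla\varpi-\Delta\varpi=-V\cdot\nabla\omega_P-F,\qquad\varpi|_{\partial Q}=0,\qquad V=\mathcal K[\varpi],\tag{4.1}
$$
where $F=(\partial_t+(AZ+P)\cdot\nabla-\Delta)\omega_P$. The operator $\partial_t+AZ\cdot\nabla-\Delta$ annihilates $\bar b_1'$ and $\bar b_2'$, and a shear flow does not advect its own vorticity. Every term of $F$ therefore decays in both variables, and $\langle Z\rangle^kF\in L^2_{t,Z}$ for all $k$.

Let $\rho=\langle Z\rangle^{3/2}$. Since $V_2=0$ on $Y=0$, we have $|V_2|^2\le Y\int_0^\infty|\partial_YV_2|^2dY'$. Lemma A.1 then gives
$$\|\rho V_2\bar b_1''\|\le C\|\langle Y\rangle^2\bar b_1''\|_{L^2_Y}\|\rho\varpi\|.$$
The term $V_1\bar b_2''$ is symmetric. The other terms of $V\cdot\nabla\omega_P$ have bounded, rapidly decaying coefficients. Thus $\|\rho V\cdot\nabla\omega_P\|\le f(t)\|\rho\varpi\|$ with $f\in L^2(0,T)$.

We also have $\|\rho V\varpi\|\le C\|\rho\varpi\|\,\|\rho\varpi\|_{L^4}$. The usual contraction argument therefore solves (4.1) locally in time, with $\rho\varpi\in C_tL^2\cap L^2_tH^1_0$.

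To continue the solution, first test (4.1) with the stream function of $V$. As $\nabla(AZ+P)$ is bounded,
$$\tfrac d{dt}\|V\|^2\le C\|V\|^2+C\|\rho F\|^2.$$
Then test with $\rho^2\varpi$:
$$
\tfrac d{dt}\|\rho\varpi\|^2+\|\rho\nabla\varpi\|^2\le C(1+f)\|\rho\varpi\|^2+C\|V\|\,\|\rho\varpi\|_{L^4}^2+\|\rho F\|^2.
$$
The inequalities of Ladyzhenskaya and Gronwall bound $\|\rho\varpi\|$ on $[0,T]$. Lemma A.1 completes the proof. ∎

## 5. Justification of the regular expansion

### 5.1 The approximate solution

In this section the profiles are evaluated at $Z=z/\delta$. Set
$$
w_1=(\delta b_1,\epsilon\partial_xB_1),\qquad w_2=(\epsilon\partial_yB_2,\delta b_2),\qquad w_c=\delta u^C,
$$
$$
w=w_1+w_2+w_c+\epsilon u^E,\qquad u^a=u^0+w.
$$
By the boundary conditions in (2.2) and (2.3), $u^a\in L^2_t\mathcal V$. We also set $\bar w_1=(\delta\bar b_1,0)$, $\bar w_2=(0,\delta\bar b_2)$ and $\bar w=\bar w_1+\bar w_2+w_c$. The field $\bar w$ is divergence-free and tangent to $\partial Q$.

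Let $f(t)$ denote any function bounded in $L^2(0,T)$ uniformly in $\epsilon$. Put $\|\phi\|_\delta=\|\phi\|+\delta\|\nabla\phi\|$. The trace inequality gives
$$\|\phi\|_{L^2(\partial Q)}\le C\delta^{-1/2}\|\phi\|_\delta.\tag{5.1}$$
Rescaling multiplies the $L^2$ norm of an edge profile by $\delta^{1/2}$, and that of a corner profile by $\delta$.

### 5.2 Estimate of the residual

**Proposition 5.1.** *For all $\phi\in\mathcal V$ we have $|\mathcal R[u^a](\phi)|\le f(t)\delta^{5/2}\|\phi\|_\delta$.*

*Proof.* By density we may assume that $\phi$ has bounded support. Subtract the weak forms of the Euler equations and of (2.1)–(2.3). The boundary term $\epsilon\int_{y=0}g\phi_1$ produced by $u^0$ cancels the Neumann term of $b_1$, and likewise on $x=0$. Four groups of terms remain. We list them up to the symmetry between the edges.

*(a) Linear terms.* The time derivative $\epsilon\partial_t\partial_xB_1$ has norm at most $f\delta^{5/2}$. The entries of $\nabla w_1$ other than $\partial_Yb_1$, and the matrix $\epsilon\nabla u^E$, have norm $O(\delta^{3/2})$. Their viscous contribution is thus $O(\delta^{7/2})\|\nabla\phi\|$. Since $\|w\|_\delta\le f\delta^{3/2}$, (5.1) bounds the friction term $2\alpha\epsilon\int_{\partial Q}w\cdot\phi$ as required.

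*(b) Euler flow and edge layer.* We have
$$|u_1^0-U|+|\partial_xu_1^0-U_x|+|u_2^0|+|\partial_xu_2^0|\le Cy,\qquad|u_2^0+yU_x|\le Cy^2.$$
Hence $\mathcal N(u^0,w_1)-\delta(U\partial_xb_1+U_xb_1-YU_x\partial_Yb_1,\,0)$ is bounded pointwise by
$$C\epsilon\big(Y|b_1|+Y|\partial_xb_1|+Y^2|\partial_Yb_1|+|\partial_xB_1|+|\partial_x^2B_1|\big).$$
This has norm at most $f\delta^{5/2}$.

*(c) Euler flow and corner layer.* We have $|u^0-Az|\le Cr^{3/2}$ and $|\nabla u^0-A|\le Cr^{1/2}$. Proposition 4.1 gives $\|\mathcal N(u^0-Az,w_c)\|\le C\delta^{5/2}$.

*(d) Quadratic terms.* These equal $-\int(w\otimes w-\bar w\otimes\bar w):\nabla\phi$. The entry $\epsilon(b_1^2-\bar b_1^2)$ vanishes on $x=0$. Integration by parts turns its contribution into $2\epsilon\int b_1\partial_xb_1\,\phi_1=O(\delta^{5/2})\|\phi\|$.

It suffices to show that the other terms of the tensor have norm at most $f\delta^{7/2}$. Proposition 3.2 gives
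$$
|w_1|+|\bar w_1|\le C\delta\langle Y\rangle^{-2},\qquad|w_1-\bar w_1|\le f\delta^{3/2}\langle X\rangle^{1/2}\langle Y\rangle^{-2}.
$$
These bounds settle the remaining entries of $w_1\otimes w_1$, which contain the factor $\epsilon\partial_xB_1$. They also settle $w_1\otimes w_2-\bar w_1\otimes\bar w_2$ and, with Proposition 4.1, $(w_1-\bar w_1)\otimes w_c$. Finally,
$$
\|\epsilon u^E\otimes w\|\le C\delta^{7/2}\big(\|u^E\|_{L^2_xL^\infty_y}+\|u^E\|_{L^4}\|u^C\|_{L^4_Z}\big)+\delta^4\|u^E\|_{L^4}^2.\qquad∎
$$

### 5.3 Proof of Theorem 1

Uniformly in time, $\nabla u^a$ is the sum of a bounded matrix and a matrix of $L^2$ norm $O(\delta)$. For $v=u^\epsilon-u^a$, Ladyzhenskaya's inequality therefore gives
$$\Big|\int(v\cdot\nabla u^a)\cdot v\Big|\le C\|v\|\,\|v\|_\delta.$$
Test $\mathcal R[u^\epsilon]-\mathcal R[u^a]$ with $v$. By (5.1) and Proposition 5.1,
$$\tfrac d{dt}\|v\|^2+\epsilon\|\nabla v\|^2\le C\|v\|^2+Cf^2\delta^5.$$
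The difference $\mathbf r^\epsilon-v=\epsilon(\partial_yB_2,\partial_xB_1)$ is $O(\delta^{5/2})$ in the norm $\|\cdot\|_\delta$. Gronwall's inequality proves (1.3).

For the lower bounds, observe that $\operatorname{div}\mathbf r^\epsilon=-\delta(\partial_xb_1+\partial_yb_2)$. Suppose, say, that $b_1(t)\neq0$. Then $\partial_xb_1(t)\ne0$, so we can choose $\varphi\in C_c^\infty(Q)$ with $J=\iint\varphi\,\partial_xb_1\,dx\,dY\ne0$. By the decay of $b_2$,
$$\int_Q\varphi(x,y/\delta)\operatorname{div}\mathbf r^\epsilon=-\delta^2(J+o(1)).$$
The left side is bounded both by $C\delta^{-1/2}\|\mathbf r^\epsilon(t)\|$ and by $C\delta^{1/2}\|\nabla\mathbf r^\epsilon(t)\|$. The first lower bound follows at once, and the second by Fatou's lemma in $t$. ∎

## 6. Justification of the anomalous corner layer

We now assume the hypotheses of Theorem 2 and prove it at a fixed time $T$. Thus $\ell=\ell(T)$, while $\beta=\beta(t)$ with $0\le t\le T$. Set
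$$v=u^\epsilon-u^0=\nabla^\perp\psi,\qquad\zeta=\omega^\epsilon-\omega^0,\qquad\mathcal L=\partial_t+u^\epsilon\cdot\nabla-\epsilon\Delta,$$
where $\psi=0$ on $\partial Q$. Then
$$
\mathcal L\zeta=-v\cdot\nabla\omega^0+\epsilon\Delta\omega^0,\qquad\zeta(0)=0,\qquad v=\mathcal K[\zeta].\tag{6.1}
$$

### 6.1 Uniform bounds

**Lemma 6.1.** *We have $\omega^\epsilon\in C_tL^2\cap L^2_tH^1$ and $\omega^\epsilon=2\alpha(u_2^\epsilon-u_1^\epsilon)$ on $\partial Q$. Moreover $|u^\epsilon|\le C$ and $|\omega^\epsilon|\le Ce^{-d}$.*

*Proof.* Let $\mathcal A$ be the Stokes operator of (1.1) with unit viscosity. For $u\in D(\mathcal A)$ put $\omega_\alpha=\omega+2\alpha(u_1-u_2)$. By (A.1) and Green's formula,
$$
\int\mathcal Au\cdot\nabla^\perp\varphi=\int\omega_\alpha\Delta\varphi+2\alpha\int\nabla(u_1-u_2)\cdot\nabla\varphi\qquad(\varphi\in H^2\cap H^1_0).
$$
Since $1-\Delta$ maps $H^2\cap H_0^1$ onto $L^2$, it follows that $\omega_\alpha\in H^1_0$ and $\|\omega\|_{H^1}\le C(\|\mathcal Au\|+\|u\|_{H^1})$. Reflection gives $\|\nabla u\|_{L^4}\le C\|\omega\|_{L^4}$. The usual two-dimensional $H^1$ estimate now shows that $u^\epsilon\in C_t\mathcal V\cap L^2_tD(\mathcal A)$. This proves the first sentence.

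The reflected field solves the Navier–Stokes equations in $\mathbb R^2$ with the force $-4\alpha\epsilon u^\epsilon\,ds$ carried by the axes. The density of this force lies in $L^\infty_tL^2$, and $u^\epsilon\otimes u^\epsilon\in L^\infty_tL^4$. In Duhamel's formula both terms have $L^\infty$ norm at most $C_\epsilon(t-s)^{-3/4}$. So $u^\epsilon$ is bounded for each fixed $\epsilon$.

As in [3], the maximum principle and interpolation give
$$
\|\omega^\epsilon\|_\infty\le\|\omega_0\|_\infty+2|\alpha|\|u^\epsilon\|_\infty,\qquad\|u^\epsilon\|_\infty\le C\|u^\epsilon\|_{L^\infty_tL^2}^{1/2}\|\omega^\epsilon\|_\infty^{1/2}.
$$
Both suprema are therefore uniformly bounded. Comparison with $Ce^{Ct}(e^{-x}+e^{-y})$ gives the decay. ∎

### 6.2 A barrier for the vorticity

Fix $p=7/4$, put $\lambda=\log(1/\hat x)$, and define
$$
H=\int_0^t\hat x^{2\beta(s)-2}ds+\frac{\hat x^{2\beta(t)-2}}L,\qquad h=\sqrt{\epsilon H},
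$$
$$
W_1=(h/y)^p,\qquad W_2=(\delta/x)^p,\qquad W=W_1+W_2.
$$
Since $\beta(s)-\beta(t)\asymp t-s$ for $s\le t$,
$$
H\asymp\hat x^{2\beta-2}\Big(\frac t{1+t\lambda}+\frac1L\Big).\tag{6.2}
$$
The function $q=-\partial\log h/\partial\log\hat x$ takes values in $[0,1-\beta]$. Hence $h$ is nonincreasing and $xh$ is nondecreasing in $x$. We also have
$$
\delta\sqrt t\le h\le C\delta\hat x^{\beta-1},\qquad h(t,x)\le C\hat x^{\beta(t)-\beta(T)}h(T,x),\qquad h(T,\ell)\asymp\ell,\tag{6.3}
$$
$$
h(x')^p\le C(x/x')^{1-\beta}h(x)^p+C\delta^p\qquad(x'\ge x).\tag{6.4}
$$
For $x'\ge1$, (6.4) follows from (6.3). For $x'\le1$, (6.2) bounds $h(x')/h(x)$ by $C(x/x')^{1-\beta}(1+t\log(x'/x))^{1/2}$, and we use $p>1$ and $1-\beta\asymp t$.

**Lemma 6.2.** *Let $\mu=1+|\log t|$. If $|f|\le W(t,\cdot)$, then $V=\mathcal K[f]$ satisfies*
$$
|V|\le Cx^{1-\beta}r^\beta W,\qquad|V_2|\le C\mu\,yW,\qquad|V_1|\le C\min(1/t,\,1+t\Lambda)\,xW.
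$$

*Proof.* Write $f=f_1+f_2$ with $|f_j|\le W_j$, and apply Lemma A.3(c) to each part. Since $h(x')\le h(r)\max(1,r/x')$ and $p<2$,
$$
I[W_1]\le C(h(r)/r)^p,\qquad I[W_2]\le C(\delta/r)^p.\tag{6.5}
$$

*Case $y\le x$.* The part $f_1$ gives $|V|\le CyW_1$. The part $f_2$ gives $|V|\le CxW_2$ and $|V_2|\le CyW_2\log(2x/y)$. We have
$$\log(x/y)=\tfrac1p\log(W_1/W_2)+\log(\delta/h).$$
As $h\ge\delta\sqrt t$, this implies $W_2\log(2x/y)\le C\mu W$. All three bounds follow.

*Case $x\le y$.* The part $f_2$ gives $|V|\le CxW_2$, which suffices. For $f_1$, the monotonicity of $xh$ and (6.4) give
$$
f_1^\sharp(x')\le CW_1\max\{(x/x')^p,(x/x')^{1-\beta}\}+C(\delta/x')^p,\qquad I[f_1]\le CW_1(x/r)^{1-\beta}+C(\delta/r)^p,
$$
where $W_1=W_1(z)$. The terms containing $\delta$ are treated like $f_2$. The others contribute
$$|V|\le Cx^{1-\beta}r^\beta W_1\le CyW_1,\qquad|V_1|\le CxW_1\min\{1/t,\log(2y/x)\}.$$
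By (6.3),
$$\log(y/x)\le\tfrac1p\log(W_2/W_1)+(1-\beta)\log(y/x)+C(1+t\Lambda).$$
Since $\beta\ge\beta(T)>0$, we get $W_1\log(2y/x)\le C(1+t\Lambda)W$. ∎

**Proposition 6.3.** *We have $|\zeta|\le C\min(1,W)$ on $[0,T]\times Q$.*

*Proof.* Direct differentiation gives $\partial_tH=1+2c\lambda(1-q)H$. By (3.1) and $c\lambda\ge\Lambda$,
$$
D_t\log\frac hy=\frac1{2H}+(1-q)(c\lambda-\Lambda)+O(1)\ge\frac1{2H}-C,\qquad D_t\log\frac\delta x\ge\Lambda-C.
$$
Where $W\le1/6$ we have $\epsilon/y^2\le1/(6H)$ and $\epsilon/x^2\le1$. Hence
$$
(D_t-\epsilon\Delta)W\ge-CW+p\Lambda W_2\qquad\text{on }\{W\le1/6\}.\tag{6.6}
$$

Let $M\ge1$ bound $|\zeta|$ and $|\omega^\epsilon|$. Put
$$N(t)=\max\Big(1,\ \sup_{[0,t]\times Q}|\zeta|/W\Big).$$
This is finite for each $\epsilon$ by Lemma 6.1. From (6.1), (3.3) and Lemma 6.2 we get $|\mathcal L\zeta|\le CNW$ on $\{W\le1/6\}$. Since $q\le ct$ and $\min(1/t,1+t\Lambda)\le1+\sqrt\Lambda$, Lemma 6.2 also gives
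$$|v\cdot\nabla W|\le CNW\big(\mu W+\sqrt\Lambda\,W_2\big).\tag{6.7}$$

Let $n(t)$ solve $n'=C_1\mu(n+N^2/n)$ with $n(0)=12M$. The set $\{nW<2M\}$ stays away from $\partial Q$. On this set, (6.6) and (6.7) give
$$
\begin{aligned}
\mathcal L(nW)&\ge(n'-Cn)W+pn\Lambda W_2-CMN\big(\mu W+\sqrt\Lambda\,W_2\big)\\
&\ge\big(n'-C\mu(n+N^2/n)\big)W.
\end{aligned}
$$
This exceeds $|\mathcal L\zeta|$ if $C_1$ is large. Where $nW\ge M$ we have $|\zeta|\le nW$ trivially. The maximum principle therefore gives $|\zeta|\le nW$ everywhere.

Hence $N\le n$, so $n'\le2C_1\mu n$. Since $\mu$ is integrable, $n\le C$. ∎

We shall use two consequences:
$$
|v|\le C\ell\quad\text{in }Q,\qquad\qquad|v(t,z)|\le C_R\big(h(t,x)+\delta\big)\quad\text{if }x\ge\ell/R,\ y\le Rx.\tag{6.8}
$$
For the first, note that $|\zeta|\le C\min(1,(\ell/d)^p)$ by (6.3), and apply Lemma A.3(a). For the second, apply Lemma A.3(a) to the part of $\zeta$ in $\{x'\ge x/2\}$. By Lemma A.3(b) and (6.5), the rest contributes at most $C_Rr((h+\delta)/r)^p$. This suffices because $h+\delta\le C_Rr$.

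### 6.3 Proof of Theorem 2(1) and (2)

We make an energy estimate on the piece of the edge layer that reaches the corner region at time $T$.

**Step 1: localization.** Let $x_*(t)\asymp\ell^{\beta(T-t)}$ be the trajectory of $U_*$ with $x_*(T)=\ell$. Put $\theta=\ell/x_*$. Then $\theta\le Ce^{-L(T-t)/C}$, so that
$$\int_0^TL\theta\,dt\le C.\tag{6.9}$$
Fix $\varphi_1\in C_c^\infty(0,\infty)$ and $R\ge1$, and set
$$\varphi=\varphi_1\Big(\frac{\xi(t,x)}{\xi(T,\ell)}\Big)\,\chi\Big(\frac y{Rx_*(t)}\Big).$$
Its support lies in the rectangle $\mathcal D(t)=\{x_*/C\le x\le Cx_*,\ y\le2Rx_*\}$. On this rectangle (6.2) gives $h\asymp\ell^2/x_*=\theta\ell$.

Below, $C$ does not depend on $R$. The symbol $f_\epsilon(t)$ denotes functions that, for fixed $R$, are uniformly bounded and tend to $0$ in $L^1(0,T)$. Examples are $\theta$, $x_*^\gamma$ and $L\delta/\ell$.

Let $E=\zeta+\kappa\Theta$. On $\mathcal D$ we have $\sigma\le Ch$, and therefore
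$$
\Theta+|x\Theta_x|+|y\Theta_y|+|x^2\Theta_{xx}|\le Ce^{-y/h},\qquad|E|\le C\min(1,W).\tag{6.10}
$$
Note that $\|\min(1,W_1)\|_{L^2(\mathcal D)}\le C\ell$ and $\|W_2\|_{L^2(\mathcal D)}\le C_R\delta$.

On the bottom of $\mathcal D$ we have $E=\kappa-\omega^0-2\alpha u_1^\epsilon$. By Lemma 3.1 and (6.8), $|E|\le1/L$ there. Thus $\tilde E=\operatorname{sgn}(E)(|E|-1/L)_+$ vanishes on the bottom. By (6.10), $\|E-\tilde E\|_{L^2(\mathcal D)}\le\ell f_\epsilon$.

**Step 2: the equation.** By (6.1) and (2.5), $\mathcal LE=\kappa v_2\Theta_y+\mathcal F$, where
$$
\mathcal F=-v\cdot\nabla\omega^0+\epsilon\Delta\omega^0+\kappa\big[(u_1^\epsilon-U_*)\Theta_x+(u_2^0+y\partial_xU_*)\Theta_y-\epsilon\Theta_{xx}\big].
$$
By (3.3) and (6.8), the first two terms have $L^2(\mathcal D)$ norm at most $C_R(\ell x_*^\beta+\epsilon/x_*)$. By (3.2), (6.8) and (6.10), the bracket is at most $(f_\epsilon+Cy/x_*)e^{-y/h}$. Hence $\|\mathcal F\|_{L^2(\mathcal D)}\le\ell f_\epsilon$.

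**Step 3: the induced normal velocity.** We claim that
$$\|\varphi v_2/y\|\le2\|\varphi E\|+\ell f_\epsilon.\tag{6.11}$$
Let $\Pi$ be the bounded solution of $\Pi''(s)=\operatorname{erfc}(s/2)$ on $[0,\infty)$ with $\Pi(0)=0$. Put $\psi^b=\sigma^2\Pi(y/\sigma)$ and $\tilde\psi=\psi+\kappa\psi^b$. Then $\Delta\tilde\psi=E+\kappa\partial_x^2\psi^b$. Using (6.8), we have on $\mathcal D$
$$
|\partial_x\psi^b|\le\frac{Chy}{x_*},\qquad|\partial_x^2\psi^b|\le\frac{Ch^2}{x_*^2},\qquad\frac{|\tilde\psi|}y+|\nabla\tilde\psi|\le C_R(h+\delta).
$$
It follows that both $\Delta(\varphi\tilde\psi)-\varphi E$ and $y^{-1}[\varphi v_2-\partial_x(\varphi\tilde\psi)]$ are bounded by $C_R(h+\delta)/x_*$. Their $L^2$ norms are thus at most $\ell f_\epsilon$. Since $\varphi\tilde\psi$ vanishes on $y=0$, Hardy's inequality gives
$$\|y^{-1}\partial_x(\varphi\tilde\psi)\|\le2\|\partial_x\partial_y(\varphi\tilde\psi)\|\le2\|\Delta(\varphi\tilde\psi)\|.$$
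This proves (6.11).

**Step 4: the energy estimate.** Testing the equation for $E$ with $\varphi^2\tilde E$ gives
$$
\frac d{dt}\|\varphi\tilde E\|^2\le2\int\varphi^2\tilde E\,\mathcal LE+\int\tilde E^2(\partial_t+u^\epsilon\cdot\nabla+\epsilon\Delta)\varphi^2.
$$
By Steps 1–3 and $|y\Theta_y|\le C$, the first integral is at most $C\|\varphi\tilde E\|^2+\ell^2f_\epsilon$.

The label $\xi$ is transported by $U_*$. So (3.1), (3.2) and $|v|\le C\ell$ give
$$|(\partial_t+u^\epsilon\cdot\nabla+\epsilon\Delta)\varphi^2|\le f_\epsilon+Cy/x_*+CL\,\mathbf 1_{\{y\ge Rx_*\}}.$$
By (6.10),
$$
\int_{\mathcal D}E^2\frac y{x_*}\le C_R(\theta^2\ell^2+\delta^2),\qquad\int_{\mathcal D\cap\{y\ge Rx_*\}}E^2\le C\ell^2\Big(\frac{\theta^2}R\Big)^{2p-1}+C_R\delta^2.
$$
Altogether,
$$\frac d{dt}\|\varphi\tilde E\|^2\le C\|\varphi\tilde E\|^2+\ell^2\big(f_\epsilon+CL\theta/R\big).$$
Since $E(0)=0$, Gronwall's inequality and (6.9) yield
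$$\limsup_{\epsilon\to0}\ell^{-2}\|\varphi E(T)\|^2\le C/R.$$

Now $\varphi(T,\ell Z)=\varphi_1(X^{\beta(T)})\chi(Y/R)$, with $\varphi_1$ and $R$ arbitrary, and $E$ is bounded. Hence $E(T,\ell\,\cdot)\to0$ in $L^2$ on bounded sets. By (2.7), $\zeta_\epsilon:=\zeta(T,\ell\,\cdot)$ tends to $\Omega$ in the same sense. As $\omega^0(T,\ell Z)\to\kappa$, this proves (1).

**Step 5: the velocity.** We have $\ell^{-1}v(T,\ell\,\cdot)=\mathcal K[\zeta_\epsilon]$. The functions $\zeta_\epsilon-\Omega$ are bounded and tend to $0$ in $L^2(|Z|<R)$. Since $|\nabla G|\le C/|Z-Z'|$, the contribution of this disc to $\mathcal K[\zeta_\epsilon-\Omega]$ tends to $0$ uniformly.

At time $T$, (6.4) gives $h(\ell s)\le\ell\eta$ for $s\ge R/2$, where $\eta=C(R^{-(1-\beta(T))/p}+\delta/\ell)$. The monotonicity of $xh$ gives $h(x)/y\le h(y)/x$ for $x\le y$. Therefore
$$|\zeta_\epsilon(Z)|\le C\min\{1,(\eta/\min(X,Y))^p\}\qquad(|Z|\ge R),$$
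and the limit $\Omega$ obeys the same bound. By Lemma A.3(a), these tails contribute $O(\eta)$.

In particular $u^A$ is bounded, and it is nonzero because $\Omega\neq0$. Letting $\epsilon\to0$ and then $R\to\infty$ proves (2). ∎

### 6.4 Proof of Theorem 2(3) and Corollary 3

**Upper bound.** The energy identity for $v$ is
$$
\tfrac12\tfrac d{dt}\|v\|^2+\epsilon\|\nabla v\|^2=-\int(v\cdot\nabla u^0)\cdot v-\epsilon\int\omega^0\zeta-2\alpha\epsilon\int_{\partial Q}(u^0+v)\cdot v.
$$
Proposition 6.3 and (6.3) give $\int|\omega^0\zeta|\le C\delta$. By (5.1), the boundary term is at most $C\delta^{3/2}\|v\|_\delta+C\delta\|v\|_\delta^2$. With $\rho=\chi(r)\sqrt{\log(4/r)}$, (3.1) yields
$$\tfrac d{dt}\|v\|^2\le C\big(\|v\|^2+\|\rho v\|^2+\delta^3\big).\tag{6.12}$$

We have $\|\nabla(\rho\psi)\|^2=-\int\rho^2\psi\zeta+\|\psi\nabla\rho\|^2$ and $|\nabla\rho|\le C/r$. Hardy's inequality gives $\|\rho v\|\le C(\|\rho\,d\,\zeta\|+\|v\|)$. Since $2p>3$,
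$$\int_0^\infty d^2\min(1,W_1)^2\,dy\le Ch\min(h,x)^2,\qquad\int_0^\infty d^2\min(1,W_2)^2\,dx\le C\delta^3.$$
Write $h_T=h(T,\cdot)$. By (6.3), $\int_0^T\log(4/x)\,h\,dt\le Ch_T$ for $x\le2$. Consequently
$$
\int_0^T\|\rho\,d\,\zeta\|^2dt\le C\delta^3+C\int_0^\ell x^2h_T\,dx+C\int_\ell^2h_T^3\,dx.
$$
The first integral on the right is $O(\ell^4)$, because $xh_T\le C\ell^2$ for $x\le\ell$. By (6.2), the second is at most
$$C\delta^3\int_\ell^2x^{3\beta(T)-3}(\log(4/x))^{-3/2}dx.$$
This is $O(\delta^3)$ if $\beta(T)\ge2/3$. Otherwise it is $O(\delta^3L^{-3/2}\ell^{3\beta(T)-2})=O(\ell^4)$. Now (6.12) gives $\|v(T)\|^2\le C(\delta^3+\ell^4)$.

**Lower bound.** Part (2) gives
$$\|v(T)\|_{L^2(r<\ell)}\ge\ell^2/C.\tag{6.13}$$
It remains to show that $\|v(T)\|\ge\delta^{3/2}/C$.

Choose a small fixed $x_1>0$ such that $|\omega^0-\kappa|$ and $|2\alpha u_1^\epsilon|$ are at most $|\kappa|/4$ for $|x-2x_1|\le x_1$, $y\le\delta$ and $t\le T$. There $|u_2^\epsilon|\le C\delta$ by (6.8). For $0<\eta\le1$ put $s=y/(\eta\delta)$ and
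$$S=\frac{|\kappa|}4+M\Big(2s-s^2+\frac{(x-2x_1)^2}{x_1^2}+\frac{T-t}T\Big).$$
On the box $|x-2x_1|\le x_1$, $0\le s\le1$ we have $\mathcal LS\ge M(2\eta^{-2}-C\eta^{-1})$. This is nonnegative for a small fixed $\eta$. Also $S\ge|\omega^\epsilon|$ on the parabolic boundary of the box, hence in the whole box.

It follows that $\zeta(T)\ge|\kappa|/4$ on a rectangle with sides comparable to $1$ and $\delta$. For a nonnegative bump function $\varphi$ adapted to this rectangle,
$$\delta/C\le\int\zeta\varphi=-\int v\cdot\nabla^\perp\varphi\le C\delta^{-1/2}\|v(T)\|.$$
This proves (3). ∎

**Proof of Corollary 3.** If $\omega_0(0)=0$, then $u_0\in H^{7/2}$ by Section 3.1, and Theorem 1 applies with zero initial profiles. If $\omega_0(0)\ne0$, the correctors in (1.2) have $L^2(r<\ell)$ norm $O(\delta^{3/2}\ell^{1/2}+\delta^2)=o(\ell^2)$. The claim follows from (6.13). ∎

## Appendix: The Biot–Savart law in a quarter plane

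Reflect tangential components evenly and normal components oddly across the edges. For $H^1$ fields tangent to $\partial Q$, Plancherel's theorem then gives
$$
\int\nabla v:\nabla w=\int(\operatorname{div}v\operatorname{div}w+\operatorname{curl}v\operatorname{curl}w).\tag{A.1}
$$
Every $v\in\mathcal V$ equals $\nabla^\perp\psi$ with $\psi=0$ on $\partial Q$, and Hardy's inequality gives $\|\psi/d\|\le C\|v\|$. Moreover $v=\mathcal K[\operatorname{curl}v]$, where
$$
\mathcal K[f](z)=\int_Q\nabla_z^\perp G(z,z')f(z')\,dz',\qquad G(z,z')=\frac1{2\pi}\log\frac{|z^2-z'^2|}{|z^2-\bar z'^2|}.
$$
In this appendix a bar denotes complex conjugation.

**Lemma A.1.** *If $\langle z\rangle^{3/2}f\in L^2$, then $v=\mathcal K[f]$ belongs to $\mathcal V$ and*
$$\|\langle z\rangle^{1/2}v\|+\|\langle z\rangle^{3/2}\nabla v\|\le C\|\langle z\rangle^{3/2}f\|.$$

*Proof.* Hardy's inequality, the Lax–Milgram theorem and reflection give $v=\nabla^\perp\psi\in\mathcal V$. Let $\rho=\min(\langle z\rangle^{1/2},k)$, so that $|\nabla\rho|\le\rho/(2r)$. Poincaré's inequality on quarter circles gives $\|\rho\psi/r\|\le\frac12\|\rho v\|$. Testing $\Delta\psi=f$ with $\rho^2\psi$ yields
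$$\|\rho v\|^2\le\tfrac12\|\rho v\|\,\|\rho rf\|+\tfrac12\|\rho v\|^2.$$
Apply (A.1) to $\rho^3v$ and let $k\to\infty$. ∎

**Lemma A.2.** *Let $v\in\mathcal V$ and $f=\operatorname{curl}v\in C^\gamma(\overline Q)$, with $0<\gamma<1$ and $f(0)=0$. Then $\|v\|_{C^{1,\gamma}}\le C(\|f\|_{C^\gamma}+\|v\|)$.*

*Proof.* Away from the corner this is the Schauder estimate. Near the corner write
$$\chi(r)f=\chi(r)f(x,0)+\chi(r)\big(f-f(x,0)\big).$$
Each summand vanishes on one edge, so its odd extension across that edge is $C^\gamma$ in a half-plane. The two half-plane Dirichlet solutions are locally $C^{2,\gamma}$ and vanish on $\partial Q$. The rest of the stream function is harmonic for $r<1$, and hence smooth there by reflection. ∎

For the last lemma put $r'=|z'|$ and
$$\Gamma(s)=\frac s{1+s}\log\frac{2(1+s)}{|1-s|},\qquad I[f](z)=\int_Q\frac{x'y'}{(r+r')^4}|f(z')|\,dz'.$$

**Lemma A.3.** *Let $V=\mathcal K[f]$.*

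*(a) We have $|\nabla_zG|\le C/|z-z'|$. If $p>1$ and $|f|\le\min(1,(\eta/d)^p)$, then $|V|\le C\eta$.*

*(b) If $|z-z'|\ge r/R$ on the support of $f$, then $|V(z)|\le C_R\,rI[f]$.*

*(c) Let $x\le y$, $D=Q\cap B(z,y/2)$ and $f^\sharp(x')=\sup_{y'}|f\mathbf 1_D|(x',y')$. Then*
$$|V(z)|\le CrI[f]+C\int_0^{2r}\Gamma(x'/x)f^\sharp(x')\,dx',$$
$$|V_1(z)|\le CxI[f]+C\int_0^{2r}\frac x{x+x'}\,\Gamma(x'/x)f^\sharp(x')\,dx'.$$
*For $y\le x$ the same holds with the coordinates and components exchanged.*

*Proof.* Let $P_1=(z-z')(z+\bar z')$ and $P_2=(z+z')(z-\bar z')$. Then
$$\partial_xG-i\partial_yG=\frac{4i}\pi\,\frac{x'y'z}{P_1P_2}.$$
Since $r\le|z+z'|$ and $y'\le|z-\bar z'|$, we get
$$|\nabla G|\le\frac{Cx'}{|z-z'|\,|z+\bar z'|},\qquad\int_0^\infty|\nabla G|\,dy'\le C\,\Gamma(x'/x).$$
The function $\Gamma$ is integrable on $[1/2,2]$ and bounded elsewhere. Together with the symmetric estimate, this proves (a). In (b), all four factors of $P_1P_2$ have modulus at least $(r+r')/C_R$. These two observations also give the first bound in (c).

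Finally, $\operatorname{Im}P_1=2x(y-y')$ and $\operatorname{Im}P_2=2x(y+y')$. Hence $|\sin\arg P_j|\le2x/|z+\bar z'|$, while $\cos\arg z=x/r$. Therefore
$$|\partial_yG|\le\Big(\frac xr+\frac{4x}{|z+\bar z'|}\Big)|\nabla G|.$$
The factor in brackets is at most $Cx/(x+x')$ in $D$ and at most $Cx/r$ outside $D$. This gives the second bound in (c). ∎
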